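\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}
\title{The exact order of the error in the density of states for generic harmonic oscillator potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the smooth density of states counts the levels of an anisotropic harmonic oscillator in $d\ge3$ dimensions. For almost all frequencies, the error in the number of levels below $E$ is $O((\ln E)^{d-1}\varphi(\ln\ln E))$, with $\varphi$ positive and nondecreasing, if and only if $\sum1/\varphi(i)$ converges. Moreover, errors of both signs and of order at least $(\ln T)^{d-1}\ln\ln T$ occur in every sufficiently high energy range $[T/2,T]$, and this order is best possible. The exponent $d-1$ improves on the exponent $d+\epsilon$ of Spencer and confirms a suggestion of Skriganov.
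\end{abstract}

Since Bose-Einstein condensation was first observed in alkali vapours \cite{exp}, the harmonic trap has been the standard setting for the physics of cold gases. Many oscillator levels are thermally accessible in such a trap, and it is usual to replace sums over them by integrals against a smooth density of states. The coefficients of this density have long been known. How closely it follows the true spectrum is a harder question, because the answer depends on the arithmetic of the trap frequencies.

Consider a trap in $d\ge3$ dimensions with frequencies $\omega=(\omega_1,\ldots,\omega_d)$. With $\hbar=1$ and energies measured from the ground state, the levels are $l_1\omega_1+\cdots+l_d\omega_d$, where $l_j=0,1,2,\ldots$. Let ${\cal N}(E)$ be the number of levels not exceeding $E$, counted with multiplicity. The partition function and its expansion at small $\beta$ are
\beq
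{\cal Z}(\beta)=\prod_{j=1}^d\big(1-e^{-\beta\omega_j}\big)^{-1}=\sum_{i\ge1}c_i\beta^{i-1-d}\;.\label{Z}
\eeq
We define the smooth counting function and the error by
\beq
{\cal N}_s(E)=\sum_{i=1}^{d+1}\frac{c_iE^{d+1-i}}{(d+1-i)!}\;,\qquad R(E)={\cal N}(E)-{\cal N}_s(E)\;.\label{R}
\eeq
The smooth density of states is $\rho_s={\cal N}_s'$. Two lines of work bear on its accuracy.

The first comes from the theory of trapped gases. For $d=3$, Grossmann and Holthaus \cite{GH} used a two-term density whose second coefficient they found numerically in the anisotropic case. Kirsten and Toms \cite{KT} obtained
\beq
\rho_s(E)=\tfrac12c_1E^2+c_2E+c_3\label{KT}
\eeq
analytically from (\ref{Z}). The Tauberian theorem which they use concerns a smoothed spectrum, and does not bound $R(E)$ at a given energy.

The second treats ${\cal N}(E)$ as the number of lattice points in a simplex. For $d=2$ it goes back to Hardy and Littlewood \cite{HL} and Khinchin \cite{Kh}, and Aggarwal and Gorodnik \cite{AG} have recently given a sharp convergence criterion for plane polygons by means of continued fractions. In higher dimensions Spencer \cite{Sp} proved that
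\beq
R(E)=O\big((\ln E)^{d+\epsilon}\big)\label{Spencer}
\eeq
for almost all $\omega$ and every $\epsilon>0$. For rationally independent algebraic frequencies, Skriganov \cite{Sk1} improved a power bound of Borda \cite{Bo} to $O(E^\epsilon)$. In the same paper he rederived (\ref{Spencer}), and suggested that its exponent can probably be lowered to $d-1+\epsilon$.

In the present paper we prove this and find the exact order of the error. There are two results. In both, ``almost all'' refers to Lebesgue measure on $(0,\infty)^d$.

\medskip\noindent
(A) {\em Let $\varphi$ be positive and nondecreasing on $(0,\infty)$. If $\sum_{i\ge1}1/\varphi(i)$ converges, then for almost all $\omega$ the ratio
\beq
\frac{R(E)}{(\ln E)^{d-1}\,\varphi(\ln\ln E)}\label{A}
\eeq
tends to zero as $E\to\infty$. If the series diverges, then for almost all $\omega$ this ratio has upper limit $+\infty$ and lower limit $-\infty$.}

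\medskip\noindent
(B) {\em Let $M_\pm(T)=\sup_{T/2\le E\le T}(\pm R(E))$. There are constants $0<b_d<B_d<\infty$, depending only on $d$, such that for almost all $\omega$ and for both signs
\beq
b_d\le\liminf_{T\to\infty}\frac{M_\pm(T)}{(\ln T)^{d-1}\ln\ln T}\le B_d\;.\label{B}
\eeq
Within any compact subset of $(0,\infty)^d$, the measure of the set of $\omega$ for which the ratio in (\ref{B}) lies outside $[b_d,B_d]$ tends to zero as $T\to\infty$.}

\medskip
The basic idea is to expand $R$ in a trigonometric series with small denominators. Taking absolute values term by term gives (\ref{Spencer}). We show instead that the small terms largely cancel, and we count the large terms by a second moment estimate. This division, and the use of one large Fourier coefficient to obtain a lower bound, follow Beck's theorem on Kronecker sequences \cite{Be}, which has the same form as (A). For the cancellation we use dyadic decomposition and Poisson summation, tools which Skriganov has applied to lattice sums of this kind \cite{Sk2,Sk3}.

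We write $n=d-1$, $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(u)e(-u\xi)du$, and let $\|x\|$ be the distance from $x$ to the nearest integer. Constants implied by $\lesssim$ and $O$ depend only on $d$ and on cutoff functions fixed once and for all, unless a subscript $\omega$ is shown. For $\alpha\in\R^n$ with irrational components, and integers $m\ne0$, put
\beq
y_m=y_m(\alpha)=\Big(|m|\prod_{j=1}^n\|m\alpha_j\|\Big)^{-1}\;.
\eeq
Let $\alpha^{(k)}\in\R^n$ have components $\omega_j/\omega_k$, $j\ne k$. The map $\omega\mapsto(\omega_k,\alpha^{(k)})$ is a diffeomorphism of $(0,\infty)^d$. A property of almost all $\alpha$ therefore holds for all $d$ vectors $\alpha^{(k)}$, for almost all $\omega$. In particular, by the Borel-Cantelli lemma we may assume that
\beq
\|m\omega_j/\omega_k\|\gtrsim_\omega m^{-2}\qquad(m\ne0,\ j\ne k)\;.\label{dio}
\eeq

We begin with the series for $R$. It is the known trace formula for the oscillator \cite{BJ}, and we derive it in the form we need. Let $w$ be smooth with compact support in $(0,\infty)$, and let $F(\beta)=\int w(E)e^{\beta E}dE$. Then $\beta^2F(\beta)$ is bounded for ${\rm Re}\,\beta\le1$. The Laplace transform of ${\cal N}$ is ${\cal Z}(\beta)/\beta$, so Parseval's formula gives
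\[
\int{\cal N}(E)w(E)\,dE=\frac1{2\pi i}\int_{{\rm Re}\,\beta=1}F(\beta){\cal Z}(\beta)\frac{d\beta}{\beta}\;.
\]
The function ${\cal Z}$ is bounded for ${\rm Re}\,\beta\le-1$, and on horizontal lines which keep a fixed distance from its poles. We may thus move the contour to ${\rm Re}\,\beta\to-\infty$, where the integral vanishes. The pole at zero contributes $\int{\cal N}_sw$. The other poles $2\pi im/\omega_k$ are simple, and give
\beq
\int R(E)w(E)\,dE=\sum_{k=1}^d\sum_{m\ne0}a_{k,m}\int w(E)\,e(mE/\omega_k)\,dE\;,\label{trace}
\eeq
where
\beq
a_{k,m}=\frac{e\big(\frac m2\sum_j\alpha^{(k)}_j\big)}{2\pi i\,(2i)^n\,m\prod_j\sin(\pi m\alpha_j^{(k)})}\;.\label{akm}
\eeq
Since $2\|x\|\le|\sin\pi x|\le\pi\|x\|$, we have
\beq
(2\pi)^{-d}\,y_m(\alpha^{(k)})\le|a_{k,m}|\le y_m(\alpha^{(k)})\lesssim_\omega|m|^{2n}\;.\label{size}
\eeq
In particular (\ref{trace}) converges absolutely. Note also that $a_{k,-m}=\overline{a_{k,m}}$.

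To obtain an upper bound we first reduce (\ref{trace}) to a finite sum. Fix a smooth even function $\chi$, nonincreasing in $|u|$, with $\chi(u)=1$ for $|u|\le1$ and $\chi(u)=0$ for $|u|\ge2$. For a positive integer $L$ set
\beq
V_L(x;\alpha)=\sum_{m\ne0}\frac{\chi(2^{-L}m)\,e(mx)}{m\prod_j\sin(\pi m\alpha_j)}\;,\qquad v_L(\alpha)=\sup_x|V_L(x;\alpha)|\;.
\eeq
Adding 1 to $\alpha_j$ only shifts $x$ by $1/2$, so $v_L$ has period 1 in each $\alpha_j$. We claim that for large $T$
\beq
\sup_{1\le E\le T}|R(E)|\le\sum_{k=1}^dv_L(\alpha^{(k)})+O_\omega(1)\qquad\mbox{if }2^L\ge T^{2d}\;.\label{reduce}
\eeq
Let $\kappa\ge0$ be smooth, with support in $[-1,1]$ and integral 1. Put $h=T^{-d}$ and $\kappa_h(E)=h^{-1}\kappa(E/h)$. By monotonicity ${\cal N}(E)$ lies between the two values $({\cal N}*\kappa_h)(E\pm h)$, while $({\cal N}_s*\kappa_h)(E\pm h)={\cal N}_s(E)+O_\omega(hT^n)$. It is therefore enough to bound
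\[
(R*\kappa_h)(E)=\sum_k\sum_{m\ne0}a_{k,m}\,\hat\kappa(hm/\omega_k)\,e(mE/\omega_k)\qquad(E>h)\;.
\]
For $|m|>2^L$ we have $h|m|\ge|m|^{1/2}$. By (\ref{size}) and the rapid decay of $\hat\kappa$, inserting $\chi(2^{-L}m)$ changes the sum by $O_\omega(1)$. The $k$th sum is then an average of values of $V_L(\,\cdot\,;\alpha^{(k)})$, multiplied by a constant of modulus less than 1. This proves (\ref{reduce}).

We now extract the cancellation in $V_L$. For $t\in\Z^n$ with $t_j\ge0$, write $|t|=\sum_jt_j$ and
\[
U_t(\alpha)=\#\big\{(q_0,q)\in\Z\times\Z^n:\ |q_0+q\cdot\alpha|\le2^{-|t|},\ |q_j|\le2^{t_j}\ (1\le j\le n)\big\}\;.
\]
We will show that for every $\alpha$ with irrational components
\beq
v_L(\alpha)\lesssim\sum_{|t|<L}U_t(\alpha)+Y_L(\alpha)\;,\qquad Y_L=\sum_{\substack{1\le m<2^{L+1}\\ y_m\ge2^{-d}}}y_m\;.\label{key}
\eeq

Let $\psi(u)=\chi(u)-\chi(2u)\ge0$ and $f(u)=\psi(u)/u$. Choose a smooth $\eta\ge0$ with compact support in $(-1,1)$ and $\sum_{p\in\Z}\eta(z-p)=1$. Put $\phi(z)=z\eta(z)/\sin\pi z$ and $f_l(u)=f(u)\phi(2^{-l}u)$ for $l\ge0$. For integers $m\ne0$ and for $z\notin\Z$, telescoping gives
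\beq
\frac{\chi(2^{-L}m)}{m}=\sum_{s=0}^L2^{-s}f(2^{-s}m)\;,\qquad
\frac1{\sin\pi z}=\sum_{p\in\Z}\sum_{l\ge0}(-1)^p2^lf_l\big(2^l(z-p)\big)\;.\label{dyadic}
\eeq
In each identity all nonzero terms have the same sign. It follows that $V_L=\sum_{s=0}^L\sum_tS_{s,t}$, with
\[
S_{s,t}=2^{|t|-s}\sum_{m\in\Z,\ p\in\Z^n}e\Big(mx+\tfrac12\sum_jp_j\Big)f(2^{-s}m)\prod_jf_{t_j}\big(2^{t_j}(m\alpha_j-p_j)\big)\;.
\]
A nonzero term has $0<|m|<2^{s+1}$ and $\|m\alpha_j\|\le2^{1-t_j}$. If $s\le|t|$ this forces $y_m\ge2^{-d}$. By the remark on signs, the absolute values of all terms with a given $m$ add up to at most $y_m$. The $S_{s,t}$ with $s\le|t|$ therefore contribute at most $2Y_L$.

For $s>|t|$ we apply Poisson summation in $(m,p)$. With $\tilde q_j=q_j-\frac12$, the result is
\beq
S_{s,t}=\sum_{q_0\in\Z,\ q\in\Z^n}\hat f\big(2^s(q_0+\tilde q\cdot\alpha-x)\big)\prod_j\hat f_{t_j}\big(-2^{-t_j}\tilde q_j\big)\;.
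\eeq
The $f_l$ are supported in $[-2,2]$ and have derivatives bounded uniformly in $l$, so $|\hat f_l(\xi)|\lesssim(1+|\xi|)^{-2}$. Since $f$ is odd, $|\hat f(\xi)|\lesssim\min(|\xi|,|\xi|^{-2})$, and hence
\[
\sum_{s>|t|}|\hat f(2^s\xi)|\lesssim\big(1+2^{|t|}|\xi|\big)^{-2}\;.
\]
The sum over $s$ thus costs only a constant, and this is where a logarithm is gained. We obtain
\[
\sum_{s>|t|}|S_{s,t}|\lesssim\sum_z\prod_{j=0}^n(1+|z_j|)^{-2}\;,
\]
where $z$ runs over a translate of the lattice formed by the points
\[
\big(2^{|t|}(q_0+q\cdot\alpha),\,2^{-t_1}q_1,\ldots,2^{-t_n}q_n\big)\;.
\]
Taking differences shows that a unit cube contains at most $U_t$ points of any translate. Summing over unit cubes gives the bound $O(U_t)$, uniformly in $x$. Only $|t|<L$ can occur, and (\ref{key}) follows.

From now on $\alpha$ is regarded as a uniform random point of $[0,1]^n$. For $q\ne0$, the mean number of $q_0$ counted in $U_t$ is $2^{1-|t|}$. There are at most $3^n2^{|t|}$ such $q$, so
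\beq
{\bf E}\,U_t\le3+2\cdot3^n\;.\label{EU}
\eeq
To study $Y_L$ we sort the positive integers into cells $\sigma=(s,t)$, with $s\ge0$ and $t_j\ge1$. We say that $m$ lies in $\sigma$ if
\[
2^s\le m<2^{s+1}\;,\qquad2^{-t_j-1}<\|m\alpha_j\|\le2^{-t_j}\quad(1\le j\le n)\;.
\]
Call $r=|t|-s$ the level of $\sigma$, and let $X_\sigma$ be the number of integers in $\sigma$. Then
\beq
{\bf E}\,X_\sigma=2^{-r}\;,\qquad2^{r-1}<y_m<2^{r+n}\quad\mbox{for $m$ in $\sigma$}\;.\label{cell}
\eeq
Let $p(m)\in\Z^n$ be the integer vector nearest to $m\alpha$. We call $m$ and $m'$ parallel if $p(m)/m=p(m')/m'$.

For a finite set ${\cal I}$ of cells, put
\[
\varepsilon({\cal I})=\max_{\sigma\in{\cal I}}\,(s+1)\,2^{r-\min_jt_j}\;.
\]
We will need two estimates. The first is
\beq
{\rm Var}\Big(\sum_{\sigma\in{\cal I}}2^rX_\sigma\Big)\lesssim\sum_{\sigma\in{\cal I}}2^r+|{\cal I}|^2\varepsilon({\cal I})\;.\label{var}
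\eeq
The second is that, for $\sigma,\sigma'\in{\cal I}$,
\beq
{\bf E}\,\#\{\mbox{non-parallel pairs with $m$ in $\sigma$, $m'$ in $\sigma'$}\}\lesssim2^{-r-r'}\big(1+\varepsilon({\cal I})\big)\;.\label{pairs}
\eeq

Both rest on an overlap estimate of a kind familiar in metric number theory \cite{Sch}. If $x$ is uniform on $[0,1]$, $g=\gcd(m,m')$ and $0<\delta,\delta'\le\frac12$, then
\beq
\Prob\big(\|mx\|\le\delta,\ \|m'x\|\le\delta'\big)=4\delta\delta'+O\big(g\min(\delta/m,\delta'/m')\big)\;.\label{overlap}
\eeq
Furthermore, the part of this event on which the nearest fractions $p/m$ and $p'/m'$ differ has probability at most $4\delta\delta'$. To see this, replace $gx$ by $x$ modulo 1, which reduces both claims to $g=1$. Let $\tau(u)$ be the length of the overlap of two intervals with radii $\delta/m$ and $\delta'/m'$ whose centres differ by $u$. As $p$ runs over $0,\ldots,m-1$ and $p'$ over $\Z$, the difference $p'/m'-p/m$ takes each value $l/(mm')$, $l\in\Z$, exactly once. The probability is therefore $\sum_l\tau(l/(mm'))$. The function $\tau$ is even and nonincreasing in $|u|$, with $\tau(0)=2\min(\delta/m,\delta'/m')$ and integral $4\delta\delta'/(mm')$. Hence the terms with $l\ne0$ add up to a number between $4\delta\delta'-2\tau(0)$ and $4\delta\delta'$, which proves both claims.

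Apply (\ref{overlap}) in each of the independent coordinates $\alpha_j$, and take differences to obtain the dyadic ranges. This gives
\beq
{\bf E}\big(2^{r+r'}X_\sigma X_{\sigma'}\big)=2^{-s-s'}\sum_{m,m'}\prod_{j=1}^n\big(1+O(g\gamma_j)\big)\;,\quad\gamma_j=2^{\min(t_j-s',\,t'_j-s)}\;,\label{second}
\eeq
where $2^s\le m<2^{s+1}$ and $2^{s'}\le m'<2^{s'+1}$. On expanding the product, the leading term 1 is exactly the product of the means. The covariance is thus $O(\sum_J\Gamma_J)$, where $J$ runs over the nonempty subsets of $\{1,\ldots,n\}$ and
\[
\Gamma_J=2^{-s-s'}\sum_{m,m'}g^{|J|}\prod_{j\in J}\gamma_j\;.
\]
Suppose by symmetry that $s\le s'$. Counting multiples of $g$ shows that
\[
2^{-s-s'}\sum_{m,m'}g^{|J|}\le4\sum_{g<2^{s+1}}g^{|J|-2}\lesssim
\begin{cases}s+1\;,&|J|=1\;,\\ 2^{(|J|-1)s}\;,&|J|\ge2\;.\end{cases}
\]
If $J$ is a proper subset, we use $\gamma_j\le2^{t_j-s}$ to find
\beq
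\Gamma_J\lesssim(s+1)\,2^{r-\sum_{j\notin J}t_j}\le\varepsilon({\cal I})\;.\label{proper}
\eeq
For the full set, put $u_j=(t_j+s)-(t_j'+s')$, so that $2\log_2\gamma_j=t_j+t_j'-s-s'-|u_j|$. Since $n\ge2$, we get
\beq
\Gamma_{\{1,\ldots,n\}}\lesssim2^{(r+r')/2}\;2^{-\frac12\left((n-1)|s-s'|+\sum_j|u_j|\right)}\;.\label{full}
\eeq
The last factor is symmetric in $\sigma$ and $\sigma'$. Its sum over $\sigma'$ is bounded, because $\sigma$, $s-s'$ and $u$ determine $\sigma'$, and $n-1>0$. Together with $2^{(r+r')/2}\le2^r+2^{r'}$, this proves (\ref{var}).

For a non-parallel pair the fractions differ in some coordinate $j$. By the statement following (\ref{overlap}), the $j$th factor in (\ref{second}) may then be replaced by $O(1)$. Only the empty set and proper subsets $J$ remain, and (\ref{pairs}) follows from (\ref{proper}).

We can now show that there is a constant $K$, depending only on $d$, such that for large $L$
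\beq
\Prob\big(v_L>K\lambda L^n\big)\le K/\lambda\qquad\mbox{for }\ln L\le\lambda\le L\;.\label{tail}
\eeq
The first sum in (\ref{key}) obeys such a bound by (\ref{EU}) and Markov's inequality. By (\ref{cell}), $Y_L\le2^n\sum2^rX_\sigma$, where the sum is over the cells with $s\le L$ and $r>-2d$. We divide these cells into three classes.

The first class has $2^r>\lambda L^n$. There are at most $(s+r)^{n-1}$ cells with given $s$ and $r$. Allowing a larger range of $s$ for later use, we find
\beq
\Prob\big(X_\sigma\ne0\mbox{ for some $\sigma$ with }s\le nL,\ 2^r>\lambda L^n\big)\lesssim1/\lambda\;,\label{high}
\eeq
since this probability is at most $\sum_{s\le nL}\sum_{2^r>\lambda L^n}(s+r)^{n-1}2^{-r}$.

The remaining cells have $O(\ln L)$ possible levels, with $O(L^n)$ cells at each level. The second class consists of those for which $2^{t_j}<L^{n+2}$ for some $j$. It contains $O(L^{n-1}(\ln L)^2)$ cells, and each term $2^rX_\sigma$ has mean 1. Its contribution exceeds $\lambda L^n$ with probability $O(1/\lambda)$, again by Markov's inequality.

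The third class ${\cal I}$ is the rest. Its contribution has mean $|{\cal I}|\lesssim L^n\ln L\le\lambda L^n$. Since $\varepsilon({\cal I})\lesssim\lambda/L$, the variance is $O(\lambda L^{2n})$ by (\ref{var}). Chebyshev's inequality completes the proof of (\ref{tail}).

The upper bounds in (A) and (B) follow. Given $T$, let $L=2^i$ be the least power of two with $2^L\ge T^{2d}$. Then $L\lesssim\ln T$, and $i/2\le\ln\ln T$ for large $T$. If $\sum1/\varphi(i)$ converges, monotonicity gives $\varphi(i)/i\to\infty$. For fixed $\epsilon>0$, the choice $\lambda=\epsilon\min(\varphi(i/2),i^2)$ is then allowed in (\ref{tail}) for large $i$, and the probabilities are summable in $i$. The Borel-Cantelli lemma and (\ref{reduce}) show that the upper limit of the modulus of (\ref{A}) is $O(\epsilon)$ for almost all $\omega$. Letting $\epsilon\to0$ along a sequence proves the convergence case of (A).

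With $\lambda=\ln L$, the probability in (\ref{tail}) is $O(1/i)$. This tends to zero, which gives the upper bound in measure in (B). It is also summable when $i$ runs through the perfect squares. Taking $T=2^{L/(2d)}$ along this sequence gives the upper bound in (\ref{B}).

For the lower bounds we average $R$ against nonnegative trigonometric polynomials. Take $\alpha=\alpha^{(d)}$, and write $a_m=a_{d,m}$ and $a_0=0$. Fix a smooth $W\ge0$ with support in $[\frac12,1]$ and integral 1, and let $\langle G\rangle=\int G(Tu)W(u)du$. For large $T$ and integers $|m|\le T^{1/4}$, equation (\ref{trace}) gives
\[
\big\langle R(E)\,e(-mE/\omega_d)\big\rangle=\sum_k\sum_{m'\ne0}a_{k,m'}\,\hat W\Big(\frac{Tm}{\omega_d}-\frac{Tm'}{\omega_k}\Big)=a_m+O_\omega(1/T)\;.
\]
Indeed, unless $(k,m')=(d,m)$, the argument of $\hat W$ has modulus $\gtrsim_\omega(T+|m'|)^{1/2}$. This is clear if $k=d$, $m=0$ or $|m'|>T$, and otherwise it follows from (\ref{dio}). The error estimate then comes from (\ref{size}) and the rapid decay of $\hat W$. In the same way $\langle e(-mE/\omega_d)\rangle=O_\omega(1/T)$ for $m\ne0$.

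Now suppose that
\[
G(E)=\sum_{|m|\le T^{1/4}}G_m\,e(-mE/\omega_d)\ge0\;,\qquad G_0=1\;,\qquad\sum_m|G_m|\le T^{1/2}\;.
\]
Since $\pm\langle RG\rangle\le M_\pm(T)\langle G\rangle$, we conclude that
\beq
\big(1+O_\omega(T^{-1/2})\big)M_\pm(T)\ge\pm\sum_mG_ma_m+O_\omega(T^{-1/2})\;.\label{test}
\eeq

The simplest choice is $G=1\pm\cos(2\pi mE/\omega_d+\arg a_m)$ with $T=m^4$. The main term on the right of (\ref{test}) is then $|a_m|\ge(2\pi)^{-d}y_m$. A theorem of Gallagher \cite{Ga} states that if $\Psi$ is positive and nonincreasing, and $\sum_m\Psi(m)(\ln m)^{n-1}$ diverges, then for almost all $\alpha\in\R^n$ the inequality $\prod_j\|m\alpha_j\|<\Psi(m)$ holds for infinitely many $m\ge1$. When $\sum1/\varphi(i)$ diverges, the integral test shows that we may take
\[
\Psi(m)=\big[H\,m(\ln m)^n\varphi(\ln\ln m^4)\big]^{-1}\qquad(m\ge2)
\]
for every positive integer $H$. For almost all $\omega$ and every $H$, there are thus arbitrarily large $T$ with $M_\pm(T)\gtrsim H(\ln T)^n\varphi(\ln\ln T)$. The denominator in (\ref{A}) is nondecreasing, so this proves the divergence case of (A).

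The lower bound in (B) must hold for all large $T$, and for this we make many terms of (\ref{trace}) add in phase. We use a Riesz product, as Hal\'asz \cite{Ha} did in discrepancy theory. Such a product also contains sums and differences of the chosen frequencies, so the frequencies must be chosen to make $a_m$ negligible at all these combinations.

Given $T$, now let $L$ be the largest power of two with $2^{nL+2}\le T^{1/4}$, so that $L$ is comparable to $\ln T$. Let ${\cal I}$ consist of the cells with
\[
L/2\le t_j\le L\quad(1\le j\le n)\;,\qquad L^{n-1/5}\le2^r\le L^{n-1/10}\;.
\]
For large $L$ the number $|{\cal I}|$ is comparable to $L^n\ln L$, all these cells have $s\le nL$, and $\varepsilon({\cal I})\lesssim L^{n+1}2^{-L/2}$. Let ${\cal M}$ be the set of integers lying in them. With probability $1-O(L^{-1/10})$ the following four statements hold.
\begin{itemize}
\item[(i)] $\sum_{m\in{\cal M}}y_m\ge|{\cal I}|/4$.
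\item[(ii)] $|{\cal M}|\le L^{3/10}$.
\item[(iii)] The cells of any two non-parallel members of ${\cal M}$ satisfy $|s-s'|>\sqrt L$ and $|t_j-t_j'|>\sqrt L$ for every $j$.
\item[(iv)] $y_m\le2^nL^{n+1}$ for $1\le m<2^{nL+1}$.
\end{itemize}
For (i), the sum $\sum_{\cal I}2^rX_\sigma$ has mean $|{\cal I}|$ and, by (\ref{var}), variance $O(L^{2n-1/10})$; we apply Chebyshev's inequality and (\ref{cell}). For (ii), we use ${\bf E}|{\cal M}|\lesssim L^{1/5}$. For (iii), there are $O(L^{2n-1/2})$ pairs of cells with given $r,r'$ which violate one of the inequalities. By (\ref{pairs}), the mean number of offending pairs of integers is
\[
\lesssim L^{2n-1/2}\Big(\sum_r2^{-r}\Big)^2\lesssim L^{-1/10}\;.
\]
Finally, (iv) follows from (\ref{high}) with $\lambda=L$. Because $L$ runs through powers of two, the Borel-Cantelli lemma shows that for almost all $\alpha$ the four statements hold for all large $L$. Fix such an $\alpha$.

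For $m\in{\cal M}$, let $b$ be the greatest common divisor of $m$ and the components of $p(m)$, and put $m^*=m/b$. Then $\|m^*\alpha_j\|=\|m\alpha_j\|/b$ and $y_{m^*}=b^dy_m$. By (iv) and (\ref{cell}) we have $b^d\lesssim L^{6/5}$, so $b\le L$. Let $m_1<\cdots<m_I$ be the distinct values of $m^*$. Since $\sum_bb^{-d}<2$, statements (i) and (ii) give
\beq
\sum_{i=1}^Iy_{m_i}\gtrsim L^n\ln L\;,\qquad I\le L^{3/10}\;.\label{weight}
\eeq
Parallel integers have the same $m^*$. It follows from (iii) that, for $i\ne i'$, all the ratios $m_i/m_{i'}$ and $\|m_i\alpha_j\|/\|m_{i'}\alpha_j\|$ lie outside $(1/Q,Q)$, where $Q=2^{\sqrt L}/(2L)$.

Consider a nontrivial combination $m=\sum_i\epsilon_im_i$ with $\epsilon_i\in\{0,\pm1\}$. Once $Q\ge3$, the other terms add up to at most half of the largest one in absolute value. The same is true of each sum $\sum_i\epsilon_i(m_i\alpha_j-p_j(m_i))$. The terms of this sum have modulus at most $2^{-L/2}$, so its modulus equals $\|m\alpha_j\|$. Therefore
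\[
\tfrac12\max_{\epsilon_i\ne0}m_i\le|m|\le T^{1/4}\;,\qquad\|m\alpha_j\|\ge\tfrac12\max_{\epsilon_i\ne0}\|m_i\alpha_j\|\;.
\]
If $\epsilon_i$ and $\epsilon_{i'}$ are both nonzero, with $i>i'$, this gives
\[
1/y_m\ge2^{-d}\,m_i\prod_j\|m_{i'}\alpha_j\|\ge2^{-d}Q/y_{m_{i'}}\;.
\]
By (iv) and (\ref{size}), $|a_m|\lesssim L^{n+1}/Q$ for every combination of two or more of the $m_i$.

We may now use in (\ref{test}) the product
\beq
G(E)=\prod_{i=1}^I\Big[1\pm\cos\big(2\pi m_iE/\omega_d+\arg a_{m_i}\big)\Big]\;.
\eeq
It is nonnegative, and $G_0=1$ because no nontrivial combination vanishes. The moduli of the terms in its expansion add up to $2^I\le T^{1/2}$. Hence
\[
\pm\sum_mG_ma_m=\sum_{i=1}^I|a_{m_i}|+O\big(2^IL^{n+1}/Q\big)\;.
\]
The error tends to zero, since $I\le L^{3/10}$. By (\ref{size}) and (\ref{weight}), $M_\pm(T)\gtrsim(\ln T)^n\ln\ln T$ for all large $T$, for almost all $\omega$. This also implies the lower bound in measure, and completes the proof of (B).

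For the three-dimensional trap, (A) shows that for almost all frequencies and every $\epsilon>0$
\beq
{\cal N}(E)=\tfrac16c_1E^3+\tfrac12c_2E^2+c_3E+O_{\omega,\epsilon}\big((\ln E)^2(\ln\ln E)^{1+\epsilon}\big)\;,\label{three}
\eeq
and that this is false with $\epsilon=0$. The earlier bound (\ref{Spencer}) gave $(\ln E)^{3+\epsilon}$. It follows from (\ref{three}) that the density (\ref{KT}) predicts the number of levels in a subinterval of $[E,2E]$ with vanishing relative error, as soon as the predicted number exceeds $(\ln E)^2(\ln\ln E)^{1+\epsilon}$.

An exceptional set of frequencies cannot be avoided. If $\omega_1=\omega_2$, as in an axially symmetric or isotropic trap, the level $l\omega_1$ has multiplicity at least $l+1$, and $R(E)$ is not even $o(E)$. Our results also do not decide whether any particular frequency vector is typical. For individual vectors one has the bounds of Ref.~\cite{Sk1}.

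The exponent $d-1$ is known in some neighbouring problems. Skriganov \cite{Sk2} obtained the error $O((\ln E)^{d-1+\epsilon})$ for a fixed polytope and almost every lattice. That result does not cover our simplex, $d$ of whose faces lie in lattice hyperplanes. Wu \cite{Wu} found the order of the discrepancy of a linear form modulo one, over a cube of integers, up to powers of the iterated logarithm. The scale in (B) is the higher-dimensional counterpart of the one which Kesten \cite{Ke} found for the discrepancy of a random rotation of the circle. He also obtained a limiting constant in measure. We have not determined whether the ratio in (\ref{B}) has one.

In conclusion, for almost every harmonic trap in $d\ge3$ dimensions the smooth density of states counts the levels with an error of order $(\ln E)^{d-1}$, multiplied by a factor in $\ln\ln E$. Statement (A) gives the exact condition on this factor for an upper bound at all energies, and (B) gives the order of the error which is present in every high energy range.

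\end{document}
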